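\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cf}{C_{n,r}}
\newcommand{\uk}{{\underline{k}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\uone}{{\underline{1}}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title[A short proof of the corrected Durfee inequality]{A short proof of the corrected Durfee inequality for homogeneous complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
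Kerner and N\'emethi proved the bound $\cf\cdot p_g\le\mu$ for the geometric genus and the Milnor
number of a homogeneous isolated complete intersection singularity of dimension $n\ge3$ and
codimension $r$. We give a short proof of this theorem, with strict inequality at every singular germ.
The lower order terms of $p_g$ are controlled by one application of Maclaurin's inequality.
The `combinatorial inequality' between the leading terms is reduced to two variables by a maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Consider an isolated complete intersection singularity (ICIS) $(X,0)\subset(\CC^N,0)$ of dimension $n\ge2$
and codimension $r=N-n$. Its {\it Milnor number} $\mu$ is the middle Betti number of the Milnor fiber. Its
{\it geometric genus} is $p_g=h^{n-1}(\cO_{\tilde X})$, where $\tilde X$ is a resolution.

For surfaces, Durfee conjectured that $6p_g\le\mu$ \cite{Durfee}. Kerner and N\'emethi found that
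this bound, as well as its analogue $(n+1)!\,p_g\le\mu$, is false in every codimension $r\ge2$
\cite{KN12,KN13}. For $n\ge3$ they conjectured instead that $\cf\cdot p_g\le\mu$, where
\[
\cf:=\frac{\binom{n+r-1}{n}\,(n+r)!}{\stir{n+r}{r}\,r!}
\]
and the braces denote the Stirling number of the second kind. Some results in this direction are:

\vspace{2mm}

\cite{KN13} established the new bound for homogeneous ICIS (the case $n=3$ is already in \cite{KN12}),

\cite{KN17b} established it for Newton non-degenerate ICIS with sufficiently large diagrams,

\cite{KoN} and \cite{Enokizono} obtained Durfee-type bounds for surfaces,

\cite{LYZ}, a recent preprint, treats arbitrary isolated hypersurface singularities with $n\ge3$, and surveys other recent work on
the case $r=1$.

\subsection{}
This note gives a new proof of the main theorem of \cite{KN13}.

\vspace{2mm}

\noindent{\bf Theorem.} {\em Every homogeneous ICIS of dimension $n\ge3$ and codimension $r$
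satisfies $\cf\cdot p_g\le\mu$. The inequality is strict unless the germ is smooth.}

\vspace{2mm}

Let $\cK_{n,r}$ be the set of $r$--tuples $\uk$ of non-negative integers with sum $n$, and write
$\ux^\uk=\prod_ix_i^{k_i}$, with $0^0=1$. For an integer $\ell\ge0$ put
\[
h_n(\ux):=\sum_{\uk\in\cK_{n,r}}\ux^\uk,\qquad
g_{n,\ell}(\ux):=\sum_{\uk\in\cK_{n,r}}\frac{\ux^\uk}{\prod_i(k_i+\ell)!},\qquad g_n:=g_{n,1}.
\]
At $\uone=(1,\dots,1)$ we have $h_n(\uone)=\binom{n+r-1}{n}$, while $g_n(\uone)$ is the coefficient of
$t^{n+r}$ in $(e^t-1)^r$, that is, $\stir{n+r}{r}r!/(n+r)!$. Hence
\begin{equation}\label{eq:C}
\cf=h_n(\uone)/g_n(\uone).
\end{equation}
If the equations of $X$ have degrees $p_1,\dots,p_r$, we set
\[
d_i:=p_i-1,\qquad S:=\sum_id_i,\qquad P:=\prod_ip_i,\qquad\theta:=\frac{S-1}{S+n-1}.
\]
For a singular germ the proof is the chain
\begin{equation}\label{eq:chain}
\mu\ >\ \theta P\,h_n(\ud)\ \ge\ \cf\cdot\theta P\,g_n(\ud)\ \ge\ \cf\cdot p_g.
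\end{equation}
The three inequalities arise as follows.

\vspace{2mm}

\noindent{\bf I.} \ The Milnor number is an alternating sum, and we keep its first two terms.\\
{\bf II.} \ The difference $\cf\,g_n-h_n$ obeys a maximum principle and vanishes on the diagonal.\\
{\bf III.} \ The quotient $p_g/P$ is an integral of an elementary symmetric function, to which Maclaurin's inequality applies.

\vspace{2mm}

In \cite[\S3]{KN13} the passage from $\mu$ and $p_g$ to $h_n$ and $g_n$ uses a telescoping expansion over the
codimension, the monotonicity of $\cf$ in $r$, and a comparison of summands in four cases, with a regrouping in one of them.
Steps {\bf I} and {\bf III} replace all of this.

\subsection{}\label{ss:CI}
By \eqref{eq:C}, step {\bf II} is the case $\ell=1$ of the following inequality from \cite[\S1.3]{KN13}.

\vspace{2mm}

\noindent{\bf Combinatorial Inequality.} {\em Let $n,r\ge1$ and $\ell\ge0$. For all $\ux\in\RR^r_{\ge0}$,
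\[
h_n(\uone)\cdot g_{n,\ell}(\ux)\le g_{n,\ell}(\uone)\cdot h_n(\ux).
\]
If $n\ge2$, equality holds only for $x_1=\dots=x_r$.}

\vspace{2mm}

We know of two earlier proofs: the original one in \cite[\S4]{KN13}, and its refinement in \cite{KN17a}.
The latter yields a more general FKG-type inequality, with its equality cases, which we neither use nor reprove.
Both stratify $\cK_{n,r}$ by the number of zero entries. They show, by an induction involving binomial identities,
that averages over the strata are monotone, and then finish by a double induction on $(n,r)$.
The proof in \S\ref{s:CI} needs no stratification and no induction.

\subsection{}
Proposition \ref{prop:formulae} (in an equivalent form), the computation of its first part, and the plan of comparing
$\mu$ and $p_g$ through $h_n(\ud)$ and $g_n(\ud)$ are due to Kerner and N\'emethi \cite{KN12,KN13}.
Their proofs also use Chebyshev's sum inequality. We prove everything that we need from these papers.

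Equalizing two variables at an extremal point is a classical device, see \cite[Chapter II]{HLP}.
The particular move of \S\ref{s:CI}, which replaces two values by one uniformly distributed value between them, is known in
probability. It is the update rule of the `hidden temperature' process of \cite{DFG}, attached to the
heat conduction model of \cite{KMP}. No result about these processes is used.

\section{Formulae for $\mu$ and $p_g$}

Let $X=\{f_1=\dots=f_r=0\}\subset\CC^N$ be an ICIS of dimension $n\ge2$, with $f_i$ homogeneous of degree $p_i\ge1$.
The coefficient of degree $m$ of a power series $Z$ in one variable is denoted by $[Z]_m$; it is zero for $m<0$.

\begin{Proposition}\label{prop:formulae}
With the notation of the Introduction,
\begin{enumerate}
\item $\displaystyle\mu=P\sum_{j=0}^n(-1)^{n-j}h_j(\ud)-(-1)^n$,
\item $\displaystyle p_g=P\int_{[0,1]^r}\Big[\prod_{i=1}^r(1+u_it)^{d_i}\Big]_n\,du_1\cdots du_r$, the coefficient being taken in $t$.
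\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The Euler characteristic of the Milnor fiber is given by \cite[3.7(c)]{GH}:
\[
1+(-1)^n\mu=P\Big[\frac{(1+z)^N}{\prod_i(1+p_iz)}\Big]_n.
\]
The series in the brackets equals
\[
(1+z)^n\prod_i\Big(1+\frac{d_iz}{1+z}\Big)^{-1}=\sum_{j\ge0}(-1)^jh_j(\ud)\,z^j(1+z)^{n-j},
\]
so its coefficient of degree $n$ is $\sum_{j=0}^n(-1)^jh_j(\ud)$.

(2) The variety $X$ is the cone over a smooth complete intersection $Y\subset\PP^{N-1}$ of dimension $n-1$.
Recall that $\omega_Y=\cO_Y(S-n)$, and that $\bigoplus_jH^0(\cO_Y(j))$ is the coordinate ring of $X$
\cite[Exercise II.8.4]{Hartshorne}. The Hilbert series of this ring is $Q(z)/(1-z)^n$, where
\[
Q(z):=\prod_i(1+z+\dots+z^{d_i})=\sum_{j=0}^Sq_jz^j,\qquad q_j=q_{S-j}.
\]
The total space of $\cO_Y(-1)$ resolves $X$, hence $p_g=\sum_{k\ge0}h^{n-1}(\cO_Y(k))$. By Serre duality and the
symmetry of the $q_j$,
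\begin{align*}
p_g&=\sum_{j\le S-n}h^0(\cO_Y(j))=\Big[\frac{Q(z)}{(1-z)^{n+1}}\Big]_{S-n}\\
&=\sum_jq_j\binom{S-j}{n}=\sum_jq_j\binom{j}{n}=\big[Q(1+t)\big]_n.
\end{align*}
Finally, the $i$--th factor of $Q(1+t)$ is $\big((1+t)^{p_i}-1\big)/t=p_i\int_0^1(1+ut)^{d_i}\,du$.
\end{proof}

Integrating (2) term by term gives
\begin{equation}\label{eq:pg}
p_g=P\sum_{\uk\in\cK_{n,r}}\prod_i\frac{1}{k_i+1}\binom{d_i}{k_i}.
\end{equation}
Thus $h_n(\ud)$ and $g_n(\ud)$ are the leading terms of $\mu/P$ and $p_g/P$. In particular,
$\mu/p_g\to\cf$ as $p_1=\dots=p_r\to\infty$. This is the asymptotic sharpness observed in \cite{KN12}.

\section{The bound $\cf\cdot p_g\le\mu$ for $n\ge3$}

If $S=0$, then $X$ is smooth and $\mu=p_g=0$. So assume $S\ge1$; then $\theta\ge0$ and $P\ge2$.
The middle inequality of \eqref{eq:chain} follows from the Combinatorial Inequality, proved in \S\ref{s:CI}.
Hence the Theorem reduces to the two outer inequalities.

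\begin{Proposition}\label{prop:bounds}
If $n\ge3$ and $S\ge1$, then
\begin{enumerate}
\item $\mu>\theta P\,h_n(\ud)$,
\item $p_g\le\theta P\,g_n(\ud)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\bf(1)} Write $h_m$ for $h_m(\ud)$. For every $m\ge1$,
\begin{equation}\label{eq:growth}
m\,h_m=\sum_{\uk\in\cK_{m-1,r}}\ud^{\,\uk}\sum_i(k_i+1)d_i\ \ge\ (S+m-1)\,h_{m-1}.
\end{equation}
Indeed, the middle sum counts each monomial of degree $m$ with weight equal to the sum of its exponents.
Moreover, if $\ud^{\,\uk}\ne0$ then $d_i\ge1$ whenever $k_i>0$, so that $\sum_ik_id_i\ge m-1$.

In particular $h_0\le h_1\le h_2\le\cdots$. Group Proposition \ref{prop:formulae}(1) as
\[
\mu=P(h_n-h_{n-1})+P(h_{n-2}-h_{n-3})+\dots+\varepsilon,
\]
where $\varepsilon=1$ for $n$ odd and $\varepsilon=P-1$ for $n$ even. All the differences are non-negative and $\varepsilon>0$.
Therefore, by \eqref{eq:growth} for $m=n$,
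\[
\mu>P(h_n-h_{n-1})\ge P\Big(1-\frac{n}{S+n-1}\Big)h_n=\theta P\,h_n.
\]

\noindent{\bf(2)} The integrand in Proposition \ref{prop:formulae}(2) is the elementary symmetric function $e_n$ of $S$
numbers, namely of $u_1,\dots,u_r$ repeated $d_1,\dots,d_r$ times. It vanishes if $S<n$, so assume $S\ge n$.
Maclaurin's inequality \cite[Theorem 52]{HLP} states that
\begin{equation}\label{eq:Mac}
e_n(v_1,\dots,v_S)\le\binom Sn\Big(\frac{v_1+\dots+v_S}{S}\Big)^n\qquad\text{for all }v_1,\dots,v_S\ge0.
\end{equation}
By the multinomial theorem, $\int_{[0,1]^r}(\sum_id_iu_i)^n\,du=n!\,g_n(\ud)$. Hence
\[
p_g\le P\binom Sn\frac{n!}{S^n}\,g_n(\ud)=P\,g_n(\ud)\prod_{j=1}^{n-1}\Big(1-\frac jS\Big).
\]
The factors of the last product lie in $[0,1]$. Since $n\ge3$, the indices $j=1$ and $j=n-1$ are different, so the product is at most
\[
\Big(1-\frac1S\Big)\Big(1-\frac{n-1}{S}\Big)\le\Big(1-\frac1S\Big)\Big(1+\frac{n-1}{S}\Big)^{-1}=\theta.\qedhere
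\]
\end{proof}

\begin{Remark}
For completeness we recall the standard proof of \eqref{eq:Mac}. Among the points of $\RR^S_{\ge0}$ that maximize $e_n$
for a given sum of coordinates, take one with the least $\sum_jv_j^2$. As a function of two coordinates,
$e_n=c_0+c_1(v_i+v_j)+c_2v_iv_j$ with $c_2\ge0$. If $v_i\ne v_j$, replacing both by their mean does not decrease $e_n$ and
decreases the sum of squares. So all the coordinates are equal, and at such a point \eqref{eq:Mac} is an equality.
\end{Remark}

\section{The Combinatorial Inequality via a maximum principle}\label{s:CI}

For $n=1$ or $r=1$ the two sides of the inequality in \S\ref{ss:CI} coincide. So let $n,r\ge2$, and fix $\ell\ge0$.
We show that $h_n$ has a mean value property, and that $g_{n,\ell}$ lies strictly below the corresponding mean.

\begin{Lemma}\label{lem:mean}
For $0\le a<b$ and $\uz\in\RR^{r-2}_{\ge0}$,
\[
h_n(a,b,\uz)=\frac1{b-a}\int_a^bh_n(y,y,\uz)\,dy,\qquad
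g_{n,\ell}(a,b,\uz)<\frac1{b-a}\int_a^bg_{n,\ell}(y,y,\uz)\,dy.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} We begin with two variables and an arbitrary degree $m\ge0$. We have
\begin{equation}\label{eq:mean}
\frac1{b-a}\int_a^by^m\,dy=\frac{b^{m+1}-a^{m+1}}{(m+1)(b-a)}=\frac{h_m(a,b)}{m+1}.
\end{equation}
As $h_m(y,y)=(m+1)y^m$, the mean of $h_m(y,y)$ over $[a,b]$ is $h_m(a,b)$.

For $0\le k\le m$ set
\[
\alpha_k:=\frac1{(k+\ell)!\,(m-k+\ell)!},\qquad\beta_k:=\frac{a^kb^{m-k}+a^{m-k}b^k}{2}.
\]
Then $g_{m,\ell}(a,b)=\sum\alpha_k\beta_k$, \ $g_{m,\ell}(y,y)=y^m\sum\alpha_k$ and $h_m(a,b)=\sum\beta_k$. By \eqref{eq:mean},
\begin{equation}\label{eq:Cheb}
\begin{split}
g_{m,\ell}(a,b)-\frac1{b-a}\int_a^bg_{m,\ell}(y,y)\,dy
&=\sum_k\alpha_k\beta_k-\frac1{m+1}\sum_j\alpha_j\sum_k\beta_k\\
&=\frac1{m+1}\sum_{j<k}(\alpha_j-\alpha_k)(\beta_j-\beta_k).
\end{split}
\end{equation}
Both sequences are invariant under $k\mapsto m-k$. Towards the middle $\alpha_k$ increases and $\beta_k$ does not, since for $k+1\le m/2$
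\[
\frac{\alpha_{k+1}}{\alpha_k}=\frac{m-k+\ell}{k+1+\ell}>1,\qquad
\beta_k-\beta_{k+1}=\frac{(ab)^k(b-a)(b^{m-2k-1}-a^{m-2k-1})}{2}\ge0.
\]
So every term of the last sum in \eqref{eq:Cheb} is non-positive. If $m\ge2$, the term with $(j,k)=(0,1)$ is negative.

\vspace{2mm}

{\bf Step 2.} Sorting the monomials by their degree in the first two variables, we get
\[
h_n(a,b,\uz)=\sum_{m=0}^nh_m(a,b)\,h_{n-m}(\uz),\qquad
g_{n,\ell}(a,b,\uz)=\sum_{m=0}^ng_{m,\ell}(a,b)\,g_{n-m,\ell}(\uz),
\]
and likewise with $(y,y)$ in place of $(a,b)$. (For $r=2$ only $m=n$ occurs, with second factor $1$.)
Apply Step 1 to each summand, noting that $g_{n-m,\ell}(\uz)\ge0$. The summand $m=n\ge2$ makes the inequality strict,
because $g_{0,\ell}(\uz)>0$.
\end{proof}

\begin{proof}[Proof of the Combinatorial Inequality]
The polynomial
\[
F(\ux):=h_n(\uone)\,g_{n,\ell}(\ux)-g_{n,\ell}(\uone)\,h_n(\ux)
\]
is symmetric and homogeneous, and $F(\uone)=0$. So it vanishes on the diagonal $x_1=\dots=x_r$.
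Fix $M>0$, and let $\ux$ be any point where $F$ attains its maximum on the cube $[0,M]^r$.
If $\ux$ is not on the diagonal, then after a permutation $\ux=(a,b,\uz)$ with $a<b$. By Lemma \ref{lem:mean},
\[
F(\ux)<\frac1{b-a}\int_a^bF(y,y,\uz)\,dy.
\]
This is impossible, since all the points $(y,y,\uz)$ lie in the cube. Hence the maximum is $0$, and it is attained only
on the diagonal. As $M$ is arbitrary, the statement follows.
\end{proof}

This completes the proof of the Theorem. The monotonicity of the constants \cite{KN12,KN13}, which we did not need,
is a special case of the same inequality.

\begin{Corollary}
If $n\ge2$ and $r\ge1$, then $C_{n,r+1}<\cf$.
\end{Corollary}

\begin{proof}
Let $\ux=(1,\dots,1,0)\in\RR^{r+1}$. This point is off the diagonal, so
$C_{n,r+1}<h_n(\ux)/g_n(\ux)=\cf$.
\end{proof}

\section{The case of surfaces}

The hypothesis $n\ge3$ was needed only in the last line of the proof of Proposition \ref{prop:bounds}(2).
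It cannot be dropped. We recall from \cite[\S5]{KN13} what holds for $n=2$, where a direct computation suffices.

\begin{Theorem}
Let $(X,0)$ be a singular homogeneous ICIS of dimension $2$.

(a) If $r=1$, then $6p_g=\mu+1-P$.

(b) For every $r$ we have $4p_g\le\mu+1-P<\mu$. The first inequality is an equality exactly when all $p_i\le2$.

(c) If $r\ge2$ and all $p_i\ge c+1$ for some $c\ge1$, then
\[
4\cdot\frac{c(r-1)+2(c-1)}{c(r-1)+\frac43(c-1)}\cdot p_g\le\mu+1-P.
\]

(d) If $r\ge2$ and $p_1=\dots=p_r$ is large, then $C_{2,r}\cdot p_g>\mu+1$.
\end{Theorem}

\begin{proof}
Put $A:=\sum_id_i(d_i-1)\ge0$ and $B:=\sum_{i<j}d_id_j$. Proposition \ref{prop:formulae}(1) and \eqref{eq:pg} read
\[
\mu+1-P=P(A+B),\qquad p_g=P\Big(\frac A6+\frac B4\Big).
\]
This gives (a) and (b).

For (c), put $A_0:=2(c-1)$ and $B_0:=c(r-1)$. The claim is
$(A_0+B_0)(\frac A6+\frac B4)\le(A+B)(\frac{A_0}6+\frac{B_0}4)$, that is, $A_0B\le AB_0$.
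It follows from $2B\le(r-1)\sum_id_i^2$ and $(c-1)\sum_id_i^2\le cA$.

For (d), write $\mu+1=P(h_2(\ud)-S+1)$ and $p_g=P(g_2(\ud)-S/6)$. For equal degrees $h_2(\ud)=C_{2,r}\,g_2(\ud)$, so
\[
\mu+1-C_{2,r}\cdot p_g=P\big(1-(1-C_{2,r}/6)\,S\big).
\]
This is negative for large $S$, since $C_{2,r}<C_{2,1}=6$.
\end{proof}

\end{document}
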